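# Homogeneous permutation groups that are not transitive: Neumann's question for every regular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1988 P. M. Neumann asked whether, for infinite cardinals $\kappa<\lambda$, there is a permutation group on $\lambda$ that is $\kappa$-homogeneous but not $\kappa$-transitive. We prove in ZFC that the answer is yes for every regular $\kappa$, including $\aleph_0$, and every $\lambda>\kappa$.

## 1. Introduction

Let $\kappa<\lambda$ be infinite cardinals. A group $G\le\operatorname{Sym}(\lambda)$ is *$\kappa$-homogeneous* if it acts transitively on the subsets of $\lambda$ of size $\kappa$. It is *$\kappa$-transitive* if every bijection between two such subsets extends to an element of $G$. Neumann [5, Question 3] asked whether there is always a group with the first property but not the second.

**Previous results.** The best results I know of are due to Shelah and Soukup [9]. They obtain such a group in the following cases.

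* $\kappa=\aleph_0$ and $\lambda<\aleph_\omega$, in ZFC.
* $\kappa=\aleph_0$ and $\lambda>2^{\aleph_0}$, if $\mu^{\aleph_0}=\mu^+$ and $\square_\mu$ hold for all singular $\mu\le\lambda$ of countable cofinality.
* $\kappa=\aleph_0$ and any $\lambda$, after adding $(2^{\aleph_0})^+$ Cohen reals.
* $\kappa>\aleph_0$, if $2^\kappa=\kappa^+$ and some cofinal family in $[\lambda]^\kappa$ has at most $\kappa$ traces on each of its members. Under $V=L$ this covers successor $\kappa$ and $\lambda=\kappa^{+n}$.

We remove every additional hypothesis, and every bound on $\lambda$, for all regular $\kappa$.

**Theorem 1 (ZFC).** *Let $\kappa$ be an infinite regular cardinal and let $\lambda>\kappa$. There is a $\kappa$-homogeneous group $G\le\operatorname{Sym}(\lambda)$ that is not $\kappa$-transitive. In fact, there is a bijection $y$ between two subsets of $\lambda$ of size $\kappa$ such that*
$$|y\setminus(g_1\cup\dots\cup g_n)|=\kappa\quad\text{for all } n<\omega \text{ and } g_1,\dots,g_n\in G.$$

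The case of singular $\kappa$ is not settled here.

**Method and credits.** The starting point is Shelah and Soukup's construction of a quasi-smooth graph [8, §3]. They make a structure isomorphic to many of its substructures by adjoining partial isomorphisms. They keep it non-trivial by controlling every *term* in the adjoined maps and their inverses. Terms are also used in [9].

We follow that scheme, replacing $\diamondsuit^+$ and the point-by-point construction of the maps by ZFC arguments. Section 2 reduces the theorem, for all $\lambda$ at once, to a problem on one set of size $\kappa$. Section 3 solves that problem for $\kappa=\omega$, using a normal form for terms and a branching argument adapted from the base matrix theorem [2]. Section 4 solves it for uncountable $\kappa$, controlling all terms by a single decreasing operation. The use of towers and descent there is inspired by proofs that $\mathcal P(\kappa)/[\kappa]^{<\kappa}$ collapses cardinals [3, 7].

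**Conventions.** Throughout, $\kappa$ is regular. A set is *large* if it has size $\kappa$, and *small* if it has size less than $\kappa$. "Almost" and $\subseteq^*$ allow a small set of exceptions. Partial maps are identified with their graphs and composed from right to left.

A *pseudogroup* on a set is a family of partial injections that contains the identity and is closed under composition, inversion, restriction, and those finite unions that are partial injections.

## 2. Eliminating $\lambda$

Let $\Omega=\kappa^{<\omega}$. A *fan* is a large set $Y\subseteq\Omega$ for which there are $s\in\Omega$ and an injection $n_Y:Y\to\kappa$ such that every $z\in Y$ extends $s^\frown\langle n_Y(z)\rangle$. Both $s$ and $n_Y$ are determined by $Y$. A large subset $Y'$ of a fan $Y$ is a fan, with $n_{Y'}=n_Y|Y'$.

A partial injection $h$ of $\Omega$ is *basic* if every large subset of $\operatorname{dom}h$ contains a fan $Y$ such that $h[Y]$ is a fan and
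$$n_{h[Y]}(h(z))=n_Y(z)\qquad(z\in Y).$$
Basic maps are closed under composition, inversion and restriction. Every small partial injection is basic.

Sections 3 and 4 prove the following.

**Proposition 2.** *There is a pseudogroup $\mathcal H$ on $\Omega$ such that:*

* **(H1)** *every basic map belongs to $\mathcal H$;*
* **(H2)** *for every large $B\subseteq\Omega$, some injection $\Omega\to B$ belongs to $\mathcal H$;*
* **(H3)** *some partial injection of $\Omega$ does not belong to $\mathcal H$.*

**Lemma 3.** *There are injections $F_X:X\to\Omega$, for $X\in[\lambda]^{\le\kappa}$, such that all the maps $F_{X'}F_X^{-1}$ are basic.*

*Proof.* For each $\gamma\le\lambda$ of cofinality $\kappa$, fix a nondecreasing unbounded function $\ell_\gamma:\gamma\to\kappa$. We arrange the following.

> $(*)$ If $Y\subseteq X$ has order type $\kappa$ and $\gamma=\sup Y$, then there is $s\in\Omega$ such that $F_X(\xi)$ extends $s^\frown\langle\ell_\gamma(\xi)\rangle$ for almost all $\xi\in Y$.

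Use recursion on the order type of $X$. If $|X|\le1$, let $F_X$ take only the empty sequence as a value. Otherwise choose a nondecreasing $f:X\to\kappa$ as follows.

* If $X$ has a maximum, let $f$ be $1$ there and $0$ elsewhere.
* If $X$ has cofinality $\kappa$, let $f=\ell_{\sup X}|X$.
* If $X$ has infinite cofinality $\theta<\kappa$, let $f$ be nondecreasing and unbounded in $\theta$.

Each fibre $X_i=f^{-1}\{i\}$ has smaller order type than $X$. Put
$$F_X(\xi)=\langle i\rangle^\frown F_{X_i}(\xi)\qquad(\xi\in X_i).$$
If $Y$ is cofinal in $X$, then $(*)$ holds with $s$ empty. Otherwise $f|Y$ is nondecreasing and bounded, so it is eventually constant by regularity. Then $(*)$ follows from the induction hypothesis.

Every large subset of $X\cap X'$ contains a set $Y$ of order type $\kappa$. Shrink $Y$ so that $\ell_{\sup Y}$ is injective on it and $(*)$ holds without exceptions for both $X$ and $X'$. Then $F_X[Y]$ and $F_{X'}[Y]$ are fans as required. ∎

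*Proof of Theorem 1 from Proposition 2.* Call a partial injection $f$ of $\lambda$ *admissible* if $F_{X'}fF_X^{-1}\in\mathcal H$ for some sets $X\supseteq\operatorname{dom}f$ and $X'\supseteq\operatorname{ran}f$ of size at most $\kappa$. By Lemma 3 and (H1), the choice of $X$ and $X'$ does not matter. Hence admissible maps are closed under the pseudogroup operations. They include all small partial injections and the identity on every set of size at most $\kappa$. Therefore
$$G=\{g\in\operatorname{Sym}(\lambda): g|X\text{ is admissible for all }X\in[\lambda]^{\le\kappa}\}$$
is a group.

Let $X,Y\in[\lambda]^\kappa$. By (H2), choose $e:\Omega\to F_Y[Y]$ in $\mathcal H$. Then $F_Y^{-1}eF_X$ is an admissible injection $X\to Y$. There is likewise one from $Y$ to $X$. The Schröder–Bernstein bijection $X\to Y$ is the union of a restriction of the first and a restriction of the inverse of the second, so it is admissible.

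Choose $Z\supseteq X\cup Y$ of size $\kappa$ with $Z\setminus X$ and $Z\setminus Y$ large. Combine admissible bijections $X\to Y$ and $Z\setminus X\to Z\setminus Y$ with the identity outside $Z$. This gives an element of $G$ carrying $X$ onto $Y$. So $G$ is $\kappa$-homogeneous.

Finally, take a partial injection $h\notin\mathcal H$, a set $X\in[\lambda]^\kappa$, and $e:\Omega\to F_X[X]$ in $\mathcal H$. Then
$$y=F_X^{-1}ehe^{-1}F_X$$
is not admissible. Each $y\cap g$ with $g\in G$ is admissible. So $y$ is not the union of finitely many such maps and a small map. ∎

## 3. Proposition 2 for $\kappa=\omega$

In this section $A,B,V,X,Y$ denote infinite subsets of $\Omega$, and $\mathfrak c=2^{\aleph_0}$. To *diagonalize* a decreasing sequence of infinite sets is to choose an infinite subset of the first that is almost contained in all of them.

We construct an increasing continuous sequence $\langle\mathcal I_\alpha:\alpha\le\mathfrak c\rangle$ of families of partial injections, each closed under composition, inversion and restriction. The family $\mathcal I_0$ consists of the basic maps and the restrictions of the identity.

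We use the following terminology.

* $X$ is *$\alpha$-wandering* if every $h\in\mathcal I_\alpha$ with $h\subseteq X\times X$ moves only finitely many points.
* $X\perp_\alpha Y$ if no infinite $h\in\mathcal I_\alpha$ is contained in $X\times Y$.
* $X\le_\alpha V$ if no infinite $Y\subseteq X$ satisfies $Y\perp_\alpha V$.

Stage $\gamma$ will also produce a family $\mathcal V_\gamma$. Call $X$ *$\alpha$-good* if it is $0$-wandering and, for every $\gamma<\alpha$, there is $V\in\mathcal V_\gamma$ with $X\le_\gamma V$. All these properties of $X$ pass to infinite sets almost contained in $X$.

Every fan $Y$ is $0$-wandering, because $n_Y$ is injective. A set containing no fan is also $0$-wandering, because basic maps with domain inside it are finite. Thus every infinite set has a $0$-good subset.

Let $K$ be the fan $\{\langle n\rangle:n<\omega\}$, and define $\tau(\langle n\rangle)=\langle n+1\rangle$. Fix a nonprincipal ultrafilter $\mathcal U_0$ on $\Omega$ containing $K$, and put $\mathcal U_1=\tau(\mathcal U_0)$. Here the image $h(\mathcal U)$ is defined when $\operatorname{dom}h\in\mathcal U$. Considering parity shows that $\mathcal U_0\ne\mathcal U_1$.

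### The construction

Enumerate the infinite subsets of $\Omega$ as $\langle B_\gamma:\gamma<\mathfrak c\rangle$. Given $\mathcal I_\gamma$, proceed as follows.

1. Choose a maximal family $\mathcal W_\gamma$ of pairwise $\perp_\gamma$, $\gamma$-good sets. If $B_\gamma$ has a $\gamma$-good subset, include one in $\mathcal W_\gamma$. The members of $\mathcal W_\gamma$ are $\gamma$-wandering by Lemma 4(b) below, whose proof uses only earlier stages.

2. Consider the sets $B$ such that $B\not\perp_\gamma A$ for $\mathfrak c$ many $A\in\mathcal W_\gamma$. There are at most $\mathfrak c$ such $B$, so we can assign to them pairwise distinct such sets $A$. If $A$ is assigned to $B$, choose an infinite $A^\circ\subseteq A$ that some element of $\mathcal I_\gamma$ maps into $B$. For unassigned $A$, let $A^\circ=A$.

3. For each $A\in\mathcal W_\gamma$, choose an injection $e_A:\Omega\to A^\circ$ whose range belongs to no ultrafilter $h(\mathcal U_i)$ with $h\in\mathcal I_\gamma$ and $i<2$. This is possible: since $A$ is $\gamma$-wandering, it belongs to at most one such ultrafilter for each $i$. So one of any three disjoint infinite subsets of $A^\circ$ will serve as the range.

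4. Let $\mathcal I_{\gamma+1}$ be generated by $\mathcal I_\gamma$ and these maps $e_A$ under composition, inversion and restriction.

5. Choose a maximal family $\mathcal V_\gamma$ of pairwise $\perp_\gamma$, $(\gamma+1)$-wandering sets.

**Lemma 4.**

(a) *Suppose $V,V'\in\mathcal V_\gamma$, $X\le_\gamma V$, $Y\le_\gamma V'$ and $X\not\perp_\gamma Y$. Then $V=V'$.*

(b) *Every $\alpha$-good set is $\alpha$-wandering.*

*Proof.* (a) Take an infinite $h\in\mathcal I_\gamma$ contained in $X\times Y$. After restricting $h$ twice, we have $u,u'\in\mathcal I_\gamma$ mapping its domain into $V$ and its range into $V'$, respectively. Then $u'hu^{-1}$ witnesses $V\not\perp_\gamma V'$.

(b) Use induction on $\alpha$. Only the successor step needs proof. Let $X$ be $\gamma$-wandering with $X\le_\gamma V\in\mathcal V_\gamma$. Suppose that $h\in\mathcal I_{\gamma+1}$ is infinite, has no fixed points, and is contained in $X\times X$. After restricting $h$, we have $u,u'\in\mathcal I_\gamma$ mapping its domain and its range into $V$. Since $V$ is $(\gamma+1)$-wandering, $u'hu^{-1}\subseteq^*\mathrm{id}$. Thus $h\subseteq^*u'^{-1}u\in\mathcal I_\gamma$, which is impossible because $X$ is $\gamma$-wandering. ∎

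By (a), there is at most one $V\in\mathcal V_\gamma$ with $X\le_\gamma V$. When it exists, we call it the *$\gamma$-label* of $X$.

### Terms

Fix $\gamma$. A *descent of length $m$* is a map
$$e_{A_m}^{-1}u_m\cdots e_{A_1}^{-1}u_1\qquad(A_i\in\mathcal W_\gamma,\ u_i\in\mathcal I_\gamma).$$
The descent of length $0$ is the identity.

**Lemma 5.**

(a) *Two descents of the same length agree almost everywhere on their common domain.*

(b) *Every $h\in\mathcal I_{\gamma+1}$ satisfies $h\subseteq^*d'^{-1}vd$ for some descents $d,d'$ and some $v\in\mathcal I_\gamma$.*

*Proof.* Let $A,A'\in\mathcal W_\gamma$ and $v\in\mathcal I_\gamma$. The map $v\cap(A\times A')$ is finite if $A\ne A'$, and is almost contained in the identity if $A=A'$.

If $e_A^{-1}u$ and $e_{A'}^{-1}u'$ have infinite common domain, apply this observation to $u'u^{-1}$. It gives $A=A'$, and $u=u'$ almost everywhere on that domain. Induction on the length proves (a).

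The observation also gives $e_{A'}^{-1}ve_A\subseteq^*\mathrm{id}$. Write $h$ as an alternating product of elements of $\mathcal I_\gamma$ and maps $e_A^{\pm1}$. Deleting a factor $e_{A'}^{-1}ve_A$ gives a shorter term that almost contains $h$. When no such factor remains, all the maps $e_A^{-1}$ are applied before all the maps $e_A$. This is the form in (b). ∎

**Lemma 6.** *No element of $\mathcal I_{\mathfrak c}$ sends $\mathcal U_0$ to $\mathcal U_1$.*

*Proof.* This holds for $\mathcal I_0$ because $K$ is $0$-wandering, and it is preserved at limits. Suppose that $h\in\mathcal I_{\gamma+1}$ sends $\mathcal U_0$ to $\mathcal U_1$. Then so does a term $d'^{-1}vd$ from Lemma 5. In particular, $\operatorname{dom}d\in\mathcal U_0$ and $\operatorname{dom}d'\in\mathcal U_1$. By step 3, both descents have length $0$. So $v\in\mathcal I_\gamma$ already sends $\mathcal U_0$ to $\mathcal U_1$. ∎

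### Every infinite set contains a copy of $\Omega$

Call $B$ *thin* if no injection $\Omega\to B$ belongs to $\mathcal I_{\mathfrak c}$. Infinite subsets of thin sets are thin. So are their infinite images under elements of $\mathcal I_{\mathfrak c}$.

**Lemma 7.** *For every $\alpha<\mathfrak c$, every thin set has an $\alpha$-good subset.*

*Proof.* Use induction on $\alpha$. We have dealt with $\alpha=0$. At limits of countable cofinality, apply the induction hypothesis along a cofinal sequence and diagonalize.

**Successor case: $\alpha=\gamma+1$.** Start with a thin $\gamma$-good set, and shrink it successively for $m=0,1,\ldots$ as follows. If some descent of length $m$ is defined on an infinite part of the current set, choose one and call it $d_m$. Shrink the set so that it lies in $\operatorname{dom}d_m$ and has a $\gamma$-wandering image under $d_m$. The induction hypothesis and Lemma 4(b) allow this, since the image is thin. If there is no such descent, do nothing.

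Diagonalize to obtain $X$, and restrict each chosen $d_m$ to $X$. Each $d_m$ is now defined almost everywhere on $X$ and has $\gamma$-wandering range. By Lemma 5, every infinite $h\in\mathcal I_{\gamma+1}$ contained in $X\times X$ is almost contained in some $d_n^{-1}vd_m$ with $v\in\mathcal I_\gamma$.

Fix $m,n$ and write $g_v=d_n^{-1}vd_m$. Any two maps $g_v,g_{v'}$ agree almost everywhere on their common domain. Indeed, apply the fact that $\operatorname{ran}d_n$ is $\gamma$-wandering to $v'v^{-1}$.

It follows that every infinite $Y\subseteq X$ has an infinite subset $Y'$ with
$$g_v\cap(Y'\times Y')\subseteq^*\mathrm{id}\quad\text{for all }v\in\mathcal I_\gamma .$$
If no $g_v$ moves infinitely many points of $Y$, take $Y'=Y$. Otherwise choose one that does, and take an infinite $Y'\subseteq Y\cap\operatorname{dom}g_v$ with $g_v[Y']\cap Y'=\varnothing$. Then every $g_{v'}\cap(Y'\times Y')$ is finite.

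Treat the countably many pairs $(m,n)$ in turn and diagonalize. The result is a $(\gamma+1)$-wandering set. By maximality of $\mathcal V_\gamma$, an element of $\mathcal I_\gamma$ maps an infinite subset of it into a member of $\mathcal V_\gamma$. That subset is $(\gamma+1)$-good.

**Limit case: $\operatorname{cf}\alpha>\omega$.** Suppose that the thin set $B$ has no $\alpha$-good subset.

*Claim.* Given $X,Y\subseteq B$ and $\beta<\alpha$, there are $\gamma\in[\beta,\alpha)$ and subsets of $X$ and $Y$ with different $\gamma$-labels.

Shrink $X$ to be $\beta$-good. It is not $\alpha$-good, so it has no $\gamma$-label for some $\gamma\in[\beta,\alpha)$. Take a $(\gamma+1)$-good subset of $Y$, with $\gamma$-label $V$. Since $X\not\le_\gamma V$, some infinite $X'\subseteq X$ satisfies $X'\perp_\gamma V$. A $(\gamma+1)$-good subset of $X'$ has a $\gamma$-label other than $V$. This proves the claim.

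Now construct ordinals $\beta_0<\beta_1<\dots<\alpha$ and sets $X_s\subseteq B$, for $s\in2^{<\omega}$, such that:

* $X_t\subseteq X_s$ whenever $t$ extends $s$;
* $X_s$ is $\beta_n$-good for $s\in2^n$;
* for distinct $s,t\in2^{n+1}$, the sets $X_s,X_t$ have different $\gamma$-labels for some $\gamma\in[\beta_n,\beta_{n+1})$.

To pass to level $n+1$, start with two copies of each $X_s$ and apply the claim once for each pair of nodes. Then choose $\beta_{n+1}$ above the ordinals used, and shrink all the sets to be $\beta_{n+1}$-good.

Let $\delta=\sup_n\beta_n<\alpha$. For each $r\in2^\omega$, diagonalize along $r$ to obtain a $\delta$-good set $X_r\subseteq B$. By maximality, there is $A_r\in\mathcal W_\delta$ with $X_r\not\perp_\delta A_r$. A witness belongs to some $\mathcal I_\beta$ with $\beta<\delta$. By Lemma 4(a), $X_r$ and $A_r$ have the same $\gamma$-label for every $\gamma\in[\beta,\delta)$.

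For $r\ne r'$, the labels of $X_r$ and $X_{r'}$ differ cofinally often below $\delta$. So the sets $A_r$ are pairwise distinct, and $B$ was considered in step 2 of stage $\delta$. Composing $e_A$, for the set $A$ assigned to $B$, with the map chosen in that step gives an injection $\Omega\to B$ in $\mathcal I_{\delta+1}$. This contradicts thinness. ∎

If $B_\gamma$ were thin, Lemma 7 and step 1 would give $A\in\mathcal W_\gamma$ with $A\subseteq B_\gamma$. But then $e_A$ maps $\Omega$ into $B_\gamma$. So there are no thin sets.

Let $\mathcal H$ consist of the partial injections that are finite unions of elements of $\mathcal I_{\mathfrak c}$. This is a pseudogroup satisfying (H1) and (H2). If $\tau$ were such a union, one of the pieces would have its domain in $\mathcal U_0$, contrary to Lemma 6. Thus (H3) holds, and Proposition 2 is proved for $\kappa=\omega$.

## 4. Proposition 2 for uncountable $\kappa$

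Let $\mathfrak b=\mathfrak b_\kappa$ be the least size of a family in ${}^\kappa\kappa$ that is unbounded under eventual domination. It is a regular cardinal greater than $\kappa$ (see [4]). Put
$$S=\{\delta<\mathfrak b:\operatorname{cf}\delta=\kappa\}.$$
Besides standard facts about stationary sets, we use two ZFC theorems of Shelah.

**Fact A** (club guessing; [6], see also [1, §2]). *If $\mathfrak b>\kappa^+$, there are increasing sequences $\langle\delta_k:k<\kappa\rangle$ cofinal in $\delta$, for $\delta\in S$, such that every club in $\mathfrak b$ contains all terms of one of these sequences.*

**Fact B** ([7]). *There is a family $\mathcal P$ of $\mathfrak b$ functions $\kappa\to\kappa$ such that, for every large $I\subseteq\kappa$, some $P\in\mathcal P$ takes every value $\kappa$ times on $I$.*

Since $\kappa$ is uncountable and regular, every large subset of $\Omega$ contains a fan. To see this, first shrink it to sequences of one length. Then make successive coordinates constant on a large subset, until a coordinate takes $\kappa$ many values.

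### Rays and levels

A function from a large set to $\kappa$ *diverges* if all its fibres are small. Equivalently, it exceeds each fixed bound almost everywhere. Let
$$\Delta=\{z=(z^-,z^+):z^-\le z^+<\kappa\}.$$
A *ray* is a function $p$ from a large set to $\Delta$ whose first coordinate $p^-$ diverges. We write $p^+$ for its second coordinate. A *subray* is a restriction to a large set. For divergent $u$, let $\overline u$ be the ray $x\mapsto(u(x),u(x))$. Put $\iota=\overline{\mathrm{id}_\kappa}$.

Choose clubs $C_\alpha\subseteq\kappa$ of limit ordinals, for $\alpha<\mathfrak b$, that are $\subseteq^*$-decreasing and whose next-point functions $\eta\mapsto\min(C_\alpha\setminus(\eta+1))$ form an unbounded family. To obtain $C_\alpha$, take a function $g$ that eventually dominates the earlier next-point functions and the $\alpha$-th member of a fixed unbounded family. Let $C_\alpha$ be the set of limit ordinals closed under $g$.

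Put
$$M_\alpha=\{z\in\Delta:C_\alpha\cap[z^-,z^+]\ne\varnothing\}.$$
A ray $p$ has *level $\alpha$* if $p(x)\notin M_\alpha$ for almost all $x$, while for each $\beta<\alpha$ we have $p(x)\in M_\beta$ for almost all $x$. In that case, for each $\beta\ge\alpha$, we have $p(x)\notin M_\beta$ for almost all $x$.

*Every ray has a subray with a level.* Suppose that $p$ were almost always in $M_\alpha$ for every $\alpha$. Choose $x_\eta$ with $p^-(x_\eta)>\eta$. Then $\eta\mapsto p^+(x_\eta)$ eventually dominates every next-point function, a contradiction. So there is a least $\alpha$ for which $\{x:p(x)\notin M_\alpha\}$ is large. The restriction to this set has level $\alpha$.

For $Z\subseteq\Delta$, let $\operatorname{Lev}(Z)$ be the set of levels of rays with values in $Z$.

For each $\delta\in S$, fix an increasing cofinal sequence $\langle\delta_k:k<\kappa\rangle$ and a function $P_\delta:\kappa\to\kappa$ as follows.

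* **Case I: $\mathfrak b>\kappa^+$.** Use the sequences of Fact A. Let all $P_\delta$ equal a single function $P$ that takes every value at $\kappa$ many successor ordinals.
* **Case II: $\mathfrak b=\kappa^+$.** Use arbitrary sequences. Split $S$ into $\mathfrak b$ stationary sets, and arrange that the zero function and each member of $\mathcal P$ occur as $P_\delta$ for stationarily many $\delta$.

Define
$$d_\alpha(z)=\sup(C_\alpha\cap z^-),\qquad k_\delta(z)=\min\bigl(\{k<\kappa:z\notin M_{\delta_k}\}\cup\{\kappa\}\bigr).$$
For $\alpha<\delta$, put $k(\delta,\alpha)=\min\{k:\alpha\le\delta_k\}$. The definitions and the regularity of $\kappa$ give the following for every ray $p$.

* **(L1)** $d_\alpha\circ p$ diverges. If $p$ has level $\alpha$, then $d_\alpha\circ p<p^-$ almost everywhere.
* **(L2)** If $p$ has level $\alpha<\delta\in S$, then $p(x)\notin M_\delta$ and $k_\delta(p(x))=k(\delta,\alpha)$ for almost all $x$.
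* **(L3)** $p$ has level $\delta\in S$ if and only if it is almost always outside $M_\delta$ and $k_\delta\circ p$ exceeds each $k<\kappa$ almost everywhere.

### A decreasing operation

Fix an injection $j:\Omega\to\kappa$ such that $j(s)$ is a successor ordinal greater than every entry of $s$. Let $R=\{(j(s),j(s)):s\in\Omega\}$. Every ray in $R$ has level $0$.

Define a partial operation $T$ on rays by three mutually exclusive rules.

**(R1)** Suppose $p=\overline{j\circ q}$, and there are $s\in\Omega$ and a divergent $u$ such that $q(x)$ extends $s^\frown\langle u(x)\rangle$ for all $x$. Then $s$ and $u$ are unique. Put $Tp=\overline u$.

**(R2)** Suppose $p$ has level $\alpha\notin S$ and takes no value in $R$. Put $Tp=\overline{d_\alpha\circ p}$.

**(R3)** Suppose $p$ has level $\delta\in S$, and $P_\delta\circ p^-$ is constant or divergent. Let
$$a(z)=\begin{cases}d_\delta(z)&\text{in the constant case},\\ \min\{P_\delta(z^-),d_\delta(z)\}&\text{in the divergent case}.\end{cases}$$
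With $z=p(x)$, put
$$(Tp)(x)=\bigl(\min\{k_\delta(z),a(z)\},\ a(z)\bigr).$$

The operation has the following properties.

* **(T1)** $Tp$ is a ray with the same domain as $p$, and $(Tp)^+<p^+$ almost everywhere. If $p(x)=p(x')$, then $(Tp)(x)=(Tp)(x')$.
* **(T2)** If $Tp$ is defined and $\varphi$ maps a large set into $\operatorname{dom}p$ with small fibres, then $T(p\circ\varphi)=(Tp)\circ\varphi$. In particular, $T$ commutes with passing to subrays.
* **(T3)** Every ray has a subray on which $T$ is defined.

Property (T1) follows from (L1), (L3) and the choice of $j$. For (T2), the same rule with the same parameters applies to $p$ and to $p\circ\varphi$. For (T3), pass to a subray that has a level and lies either inside or outside $R$. Inside $R$, use a fan. At a level in $S$, use the fact that every function on a large set is constant or injective on a large subset.

Call $Z\subseteq\Delta$ *full* if $T^np=\iota$ for some ray $p:\kappa\to Z$ and some $n<\omega$. We will show that the range of every ray is full. We use the following immediate observation.

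> **Lifting.** If $Z'$ is full and every ray $\kappa\to Z'$ equals $Tp$ for some ray $p$ in $Z$, then $Z$ is full.

**Lemma 8.** *If $|\operatorname{Lev}(Z)|>\kappa$, then $Z$ is full.*

*Proof.* Say that $Z'\subseteq\Delta$ has *long columns over $I$* if $\{\xi:(i,\xi)\in Z'\}$ is large for every $i\in I$. If this holds and $I$ is large, then
$$\operatorname{Lev}(Z'\cap(I\times\kappa))\text{ is cofinal in }\mathfrak b.\tag{1}$$
Indeed, given $\alpha$, choose a point of $M_\alpha$ in each of these columns. The resulting ray has a subray with a level, and that level exceeds $\alpha$.

*Step 1: producing long columns.* Let $\delta\in S$, and let $L\subseteq\delta$ be cofinal. For $\alpha\in L$, let $p_\alpha$ be a ray of level $\alpha$ in a set $W\subseteq\Delta$. Assume that the functions $P_\delta\circ p_\alpha^-$ are *of one kind*: either all divergent, or all constant with the same value. We find a set $W'$ whose fullness implies that of $W$, and which has long columns over the large set
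$$I=\{k(\delta,\alpha):\alpha\in L\}.$$

Let $a$ be the function in (R3) for this kind. Put
$$W_0=\Bigl\{z\in\bigcup_{\alpha\in L}\operatorname{ran}p_\alpha: z\notin M_\delta,\ k_\delta(z)\le a(z)\Bigr\},$$
$$W'=\{(k_\delta(z),a(z)):z\in W_0\}.$$
Each $a\circ p_\alpha$ diverges, so (L2) shows that $W'$ has long columns over $I$.

Given a ray $q:\kappa\to W'$, choose $p(x)\in W_0$ with $q(x)=(k_\delta(p(x)),a(p(x)))$. Then
$$p^-\ge a\circ p\ge k_\delta\circ p=q^-.$$
Thus $p$ is a ray, and it has level $\delta$ by (L3). In the constant case, $P_\delta\circ p^-$ is constant. In the divergent case, it diverges because it is at least $a\circ p$. Hence $Tp=q$, and Lifting applies.

*Step 2.* We find $Z'$, $I$ and $P$ such that:

* fullness of $Z'$ implies fullness of $Z$;
* $Z'$ has long columns over $I$;
* $P$ takes every value $\kappa$ times on $I$;
* $P=P_\delta$ for stationarily many $\delta\in S$.

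In Case II, $\operatorname{Lev}(Z)$ is cofinal in $\mathfrak b$. Choose a limit point $\delta\in S$ of it with $P_\delta=0$. Step 1 gives $Z'$ and $I$, and Fact B gives $P$.

In Case I, all $P_\delta$ equal $P$, and there are only $\kappa$ kinds. So there is a set of levels of order type $\kappa$ witnessed by rays in $Z$ of one kind. Apply Step 1 at its supremum to obtain a set $Z_1$.

By (1) and the regularity of $\mathfrak b$, there is a cofinal set $L\subseteq\mathfrak b$ of levels witnessed by rays in $Z_1$ of one kind. By Fact A, choose $\delta$ such that every $\delta_k$ is a limit point of $L$. Then $L$ meets every interval $(\delta_k,\delta_{k+1})$. Applying Step 1 to $Z_1$ and $L\cap\delta$ gives a set $Z'$ with long columns over all successor ordinals. This suffices by the choice of $P$.

*Step 3: $Z'$ is full.* For $c<\kappa$, let $Z'_c=\{z\in Z':P(z^-)=c\}$. By (1), each $\operatorname{Lev}(Z'_c)$ is cofinal in $\mathfrak b$. Choose $\delta\in S$ with $P_\delta=P$ that is a limit point of all these $\kappa$ sets.

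For each $c$, take a ray in $Z'_c$ with level in $(\delta_c,\delta)$. By (L1) and (L2), it has a value $z_c$ with
$$z_c\notin M_\delta,\qquad k_\delta(z_c)\ge c,\qquad d_\delta(z_c)\ge c.$$
Then $p(c)=z_c$ defines a ray of level $\delta$, and $P_\delta(p^-(c))=c$. The divergent case of (R3) gives $(Tp)(c)=(c,c)$. Thus $Tp=\iota$. ∎

A family of stationary subsets of $E\subseteq\kappa$ is *predense in $E$* if every stationary subset of $E$ meets one of its members in a stationary set. Replacing each member by a family predense in it preserves predensity.

**Lemma 9.** *Let $p$ be a ray with stationary domain $E\subseteq\kappa$, and suppose $|\operatorname{Lev}(\operatorname{ran}p)|\le\kappa$. There is a family of at most $\kappa$ sets $E'$, predense in $E$, such that $T(p|E')$ is defined and $(T(p|E'))^+<p^+$ everywhere on $E'$.*

*Proof.* Enumerate $\operatorname{Lev}(\operatorname{ran}p)$ as $\{\alpha_\nu:\nu<\kappa\}$, allowing repetitions. For $x\in E$, let
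$$J(x)=\{\alpha_\nu:\nu<x,\ p(x)\notin M_{\alpha_\nu}\}.$$
On a subray of level $\alpha_\nu$, we have $\alpha_\nu\in J(x)$ almost everywhere. Since every subray has a further subray with a level, $J(x)$ is nonempty for almost all $x$.

Put $E_\alpha=\{x:\min J(x)=\alpha\}$. By Fodor's lemma applied to the index $\nu$, the stationary sets $E_\alpha$ are predense in $E$. For each of them, $p|E_\alpha$ has level $\alpha$. Otherwise it would have a subray of smaller level, contradicting $\min J(x)=\alpha$.

If $\alpha\in S$, replace $E_\alpha$ by the sets
$$\{x\in E_\alpha:P_\alpha(p^-(x))=c\}\quad(c<\kappa),\qquad\{x\in E_\alpha:P_\alpha(p^-(x))\ge x\}.$$
The stationary ones are predense by Fodor's lemma, and (R3) applies to each.

If $\alpha\notin S$, split $E_\alpha$ according to whether $p(x)\in R$. Rule (R2) applies to the part outside $R$, if that part is stationary. On the other part write $p=\overline{j\circ q}$. For each $s\in\Omega$, take the set of $x$ for which $q(x)$ extends $s^\frown\langle\xi\rangle$ for some $\xi\ge x$. Rule (R1) applies to each stationary set of this form.

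These last sets are predense in that part. Given a stationary subset, make the length of $q(x)$ constant and apply Fodor's lemma to successive coordinates. Since $q$ has small fibres, we must reach a coordinate that is at least $x$ on a stationary set.

Finally, by (T1), remove a bounded set from each piece to make the inequality hold everywhere. ∎

**Lemma 10.** *The range of every ray is full.*

*Proof.* Suppose that $p_0$ is a counterexample. Reindex it to have domain $\kappa$. We build a tree of height $\omega$ whose nodes carry rays with stationary domains and non-full ranges. The root carries $p_0$.

At a node carrying $p$, Lemma 8 shows that Lemma 9 applies. Let the immediate successors carry the rays $q=T(p|E')$ that it provides. Every ray $\kappa\to\operatorname{ran}q$ has the form $q\circ\varphi$, where $\varphi$ has small fibres, and so equals $T(p\circ\varphi)$. By Lifting, $\operatorname{ran}q$ is not full. Thus the construction continues.

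The tree has at most $\kappa$ nodes. Index them by ordinals below $\kappa$, giving the root index $0$, and let $p_\nu$ be the ray at node $\nu$. Let $N_\nu$ be the set of $x\in\operatorname{dom}p_\nu$ for which no immediate successor $\mu$ of $\nu$ satisfies both $\mu<x$ and $x\in\operatorname{dom}p_\mu$. By predensity, $N_\nu$ is nonstationary.

Choose $x>0$ outside the diagonal union of the sets $N_\nu$. Starting at the root, we can follow an infinite branch $\nu_0,\nu_1,\ldots$ with $\nu_n<x$ and $x\in\operatorname{dom}p_{\nu_n}$ for all $n$. Then
$$p_{\nu_0}^+(x)>p_{\nu_1}^+(x)>\cdots,$$
which is impossible. ∎

### The pseudogroup

For rays $p,q$ with the same domain, write $p\approx_Nq$ if $T^mp=T^nq$ for some $m,n\le N$, both sides being defined. This relation is symmetric and is preserved by restriction and bijective reindexing.

If $p\approx_Nq\approx_{N'}r$, then $p\approx_{N+N'}r$ after restriction to some large set. Indeed, suppose $T^mp=T^nq$ and $T^{m'}q=T^{n'}r$. By (T2) and (T3), restrict so that $T^{n+m'}q$ is defined. Then
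$$T^{m+m'}p=T^{n+m'}q=T^{n+n'}r.$$

Let $\mathcal H$ consist of the partial injections $h$ of $\Omega$ for which there is $N<\omega$ with this property: every large subset of $\operatorname{dom}h$ contains a fan $Y$ such that $h[Y]$ is a fan and
$$\overline{n_Y}\ \approx_N\ \overline{n_{h[Y]}\circ (h|Y)}.$$

The preceding paragraph gives closure under composition, with the bounds added. Restriction and inversion preserve the bound. For a finite union, take the largest of the bounds. Basic maps have bound $0$, and so does the identity, because every large set contains a fan. Thus $\mathcal H$ is a pseudogroup satisfying (H1).

**Proof of (H2).** Given a large set $B$, choose a fan $Y\subseteq B$. By Lemma 10 applied to $\overline{n_Y}$, there are $u:\kappa\to Y$ and $n<\omega$ with
$$T^n(\overline{n_Y\circ u})=\iota.$$
By the last part of (T1), $u$ is injective. Put $e=u\circ j:\Omega\to B$. For every fan $X$, the set $e[X]\subseteq Y$ is a fan. By (T2) and (R1),
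$$T^{n+1}\bigl(\overline{n_Y\circ (e|X)}\bigr)=T\bigl(\overline{j|X}\bigr)=\overline{n_X}.$$
Hence $e\in\mathcal H$, with bound $n+1$.

**Proof of (H3).** Let $\sigma(x)=j(\langle x\rangle)$. This is an injection of $\kappa$ into the successor ordinals, and $\sigma(x)>x$. By (R1), $T(\overline{\sigma\circ u})=\overline u$ for every divergent $u$.

Choose pairwise disjoint large sets $E_r\subseteq\kappa$ of limit ordinals, for $1\le r<\omega$. Define
$$h(\langle x\rangle)=\langle\sigma^r(x)\rangle\qquad(x\in E_r).$$
This map is injective, since $\sigma$ is injective and no $E_r$ meets its range.

Suppose $h\in\mathcal H$ with bound $N$, and take $r>N$. Then there are a large $E\subseteq E_r$ and $m,n\le N$ such that
$$T^m(\iota|E)=T^n\bigl(\overline{\sigma^r|E}\bigr)=\overline{\sigma^{r-n}|E}.$$
By (T1), the second coordinate of the left side is at most $x$ for almost all $x\in E$. The second coordinate of the right side is always greater than $x$. This contradiction proves (H3).

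This completes the proof of Proposition 2, and hence of Theorem 1. ∎

## References

1. U. Abraham and M. Magidor, *Cardinal arithmetic*, in Handbook of Set Theory, Springer, 2010.
2. B. Balcar, J. Pelant and P. Simon, *The space of ultrafilters on N covered by nowhere dense sets*, Fund. Math. 110 (1980), 11–24.
3. B. Balcar and P. Simon, *Disjoint refinement*, in Handbook of Boolean Algebras, vol. 2, North-Holland, 1989.
4. J. Cummings and S. Shelah, *Cardinal invariants above the continuum*, Ann. Pure Appl. Logic 75 (1995), 251–268.
5. P. M. Neumann, *Homogeneity of infinite permutation groups*, Bull. London Math. Soc. 20 (1988), 305–312.
6. S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, Oxford University Press, 1994.
7. S. Shelah, *Power set modulo small, the singular of uncountable cofinality*, J. Symbolic Logic 72 (2007), 226–242.
8. S. Shelah and L. Soukup, *On the number of non-isomorphic subgraphs*, Israel J. Math. 86 (1994), 349–371.
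9. S. Shelah and L. Soukup, *On κ-homogeneous, but not κ-transitive permutation groups*, J. Symbolic Logic 88 (2023), 363–380; arXiv:2003.02023.
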